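# A short proof of the Looijenga–Zi theorem on the Winger pencil

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looijenga and Zi proved that a rank two lattice attached to the pencil of icosahedral plane sextics has monodromy group $\Gamma_1(3)$, and that its period map identifies the base of the pencil with $X_1(3)$. We give a short proof. The quotient of the pencil by a Klein four-group is the cubic pencil $(u+v+w)^3=s\,uvw$, and the lattice is exactly the first homology of the cubic. The theorem can then be read off from the $j$-invariant $s(s-24)^3/(s-27)$.

## 1. The theorem and earlier work

Let $G\cong A_5$ be the rotation group of a regular icosahedron, acting on the complex plane $\mathbb P^2$. The *Winger pencil* $(C_s)_{s\in B}$, with $B\cong\mathbb P^1$, is the pencil of $G$-invariant sextics. Winger [W] (see also [Z1, §2.1]) showed that it has exactly four singular members:

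- a triple conic;
- a union of six lines;
- an irreducible curve with ten nodes;
- an irreducible curve with six nodes.

The normalization of the last one is Bring's curve [D]. Let $B^\circ\subset B$ parametrize the smooth members, which have genus ten.

Let $A\cong A_4$ be a subgroup of index five in $G$. Write $e_1=A,e_2,\dots,e_5$ for its cosets, and put
$$V_o=\mathbb Z[G/A]\big/\mathbb Z(e_1+\dots+e_5),\qquad \Lambda_s=\operatorname{Hom}_{\mathbb ZG}\bigl(V_o,H_1(C_s,\mathbb Z)\bigr).$$
The lattices $\Lambda_s$ form a local system $\Lambda$ on $B^\circ$, and each inherits a Hodge structure from $H_1(C_s)$. Let
$$\Gamma_1(3)=\left\{\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in \mathrm{SL}_2(\mathbb Z):\ \gamma\equiv0,\ \ \alpha\equiv\delta\equiv1 \pmod 3\right\}.$$
We write $X_1(3)$ for $\Gamma_1(3)\backslash\mathbb H$ completed by its cusps.

**Theorem** (Looijenga–Zi [LZ, Theorem 1.1]).

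1. *The local system $\Lambda$ has rank two, and in a suitable basis its monodromy group is $\Gamma_1(3)$.*
2. *Its period map extends to an isomorphism $B\to X_1(3)$.*
3. *The triple conic goes to the unique orbifold point, which has order $3$. The six lines go to the cusp of width $3$, and the ten-nodal curve goes to the cusp of width $1$. The six-nodal curve goes to a point that is neither a cusp nor the orbifold point.*

**The earlier proof.** The only earlier proof I know is that of [LZ]. It builds a genus ten surface from a truncated dodecahedron, gives it a path of complex structures, and places this path in the pencil using the moduli results of [Z1]. It then finds a basis of $\Lambda_s$ from the equivariant cellular chain complex, which requires showing that a certain class is divisible by $3$. Finally it applies the Picard–Lefschetz formula at the nodal fibres, identifies the group generated by the resulting matrices, and determines the degree of the period map. The sequel [Z2] uses polyhedral models to treat the complementary part of the homology.

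**What is new.** We identify $\Lambda$, over $\mathbb Z$ and not just up to isogeny, with the homology of an explicit pencil of cubics (Proposition 1). The resulting proof needs no topological model, moduli theory of $G$-curves, character computation, vanishing cycles or generators of $\Gamma_1(3)$. It also gives an equation for the elliptic curve and a formula for the period map, neither of which appears in [LZ].

We use only textbook facts about Riemann surfaces and the $j$-function, together with Winger's list, which the statement of the theorem presupposes.

**Credit.** The coordinates below are classical; compare Dye [D] and Barth [Ba]. Equation (2) is the standard normal form of an elliptic curve with a point of order three. For Bring's curve itself, the elliptic quotients by the four-group and by $A_4$, and the unramified triple cover between them, appear in [AK, §7.3].

## 2. The quotient by the four-group

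Let $\varphi=(1+\sqrt5)/2$. Take the icosahedron whose vertices are the cyclic permutations of $(\pm\varphi,\pm1,0)$. Then $G$ contains the four-group $K$ of diagonal sign changes of determinant one, and the cyclic permutation $\sigma(x,y,z)=(z,x,y)$. We take $A=K\rtimes\langle\sigma\rangle$. Put
$$u=\varphi^2x^2-y^2,\qquad v=\varphi^2y^2-z^2,\qquad w=\varphi^2z^2-x^2 .$$

The sum $u+v+w=\varphi\,(x^2+y^2+z^2)$ defines the invariant conic. The product $uvw$ defines the six lines polar to the vertex axes. It is $G$-invariant because $G$ permutes these lines and has no nontrivial homomorphism to $\mathbb C^*$. Hence the Winger pencil is
$$C_s:\quad (u+v+w)^3=s\,uvw. \tag{1}$$

**The singular members.** Clearly $C_0$ is the triple conic and $C_\infty$ is the union of six lines. A rotation axis of $G$ is a point of $\mathbb P^2$ at which the rotation fixes no nonzero cotangent vector. So it is a critical point of the invariant function $uvw/(u+v+w)^3$, and the member of the pencil through it is singular there.

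The ten threefold axes form the orbit of $(1:1:1)$, where $s=27$. The six fivefold axes form the orbit of $(\varphi:1:0)$, where $(u:v:w)=(\sqrt5:1:-1)$ and $s=-5$. Thus $C_{27}$ is the ten-nodal curve, $C_{-5}$ is the six-nodal curve, and
$$B^\circ=\mathbb P^1\setminus\{0,\,27,\,-5,\,\infty\}.$$
The parameter used in [LZ] is $t=s/5$.

**The cubics.** The forms $u,v,w$ are a basis of the span of $x^2,y^2,z^2$, since the determinant is $\varphi^6-1\neq0$. So the fibres of
$$q=(u:v:w):\mathbb P^2\to\mathbb P^2$$
are exactly the $K$-orbits. Let $E_s$ be the cubic defined by (1) in the plane with coordinates $(u:v:w)$. Then $C_s=q^{-1}(E_s)$.

For $s\ne0,\infty$, the substitution $(u:v:w)=(Y:-X-Y-s^{-1}:s^{-1})$ puts $E_s$ in Weierstrass form:
$$Y^2+XY+s^{-1}Y=X^3. \tag{2}$$
The usual formulas [S, III.1] give $c_4=(s-24)/s$ and $\Delta=(s-27)/s^4$, so
$$j(E_s)=\frac{s\,(s-24)^3}{s-27}. \tag{3}$$
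In particular, for $s\in B^\circ$ the cubic $E_s$ is smooth, and $E_s=C_s/K$.

**The point of order three.** The element $\sigma$ acts on $E_s$ by cyclically permuting $u,v,w$. Its fixed points in the $(u:v:w)$-plane are $(1:\zeta:\zeta^2)$ with $\zeta^3=1$, and these lie only on $E_{27}$ or $E_0$. An automorphism of an elliptic curve without fixed points is a translation. Hence, for $s\in B^\circ$,
$$\sigma \text{ acts on } E_s \text{ as translation by a point } P_s \text{ of order } 3. \tag{4}$$
The point $P_s$ is the image of the origin under $\sigma$, so it depends holomorphically on $s$.

## 3. The lattice is the homology of the cubic

**Proposition 1.** *There is an isomorphism $\Lambda_s\cong H_1(E_s,\mathbb Z)$ of local systems on $B^\circ$ that respects the Hodge structures.*

*Proof.* Write $C=C_s$ and $E=E_s$. On both curves we identify $H_1$ with $H^1$ by Poincaré duality. This is compatible with automorphisms, parallel transport and, up to the usual Tate twist, Hodge structures. Put $M=H^1(C,\mathbb Z)$. We show that
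$$H^1(E,\mathbb Z)\ \xrightarrow[\ \cong\ ]{q^*}\ M^K\ =\ M^A\ \xleftarrow[\ \cong\ ]{f\mapsto f(e_1)}\ \operatorname{Hom}_{\mathbb ZG}(V_o,M).$$
Both arrows commute with parallel transport and respect Hodge decompositions, so this will prove the proposition.

*The left arrow.* Since $E=C/K$, this arrow is an isomorphism over $\mathbb Q$. It is therefore enough to show that $\pi_1(C)\to\pi_1(E)$ is onto, for then a rational class on $E$ with integral pullback is itself integral.

The image of $\pi_1(C)$ defines an unramified cover $E'\to E$ through which $q$ factors. By Galois theory, $E'=C/K'$ for a subgroup $K'\subset K$. Since $E'\to E$ is unramified, $K'$ contains every element of $K$ that has a fixed point on $C$. But each nontrivial element of $K$ fixes a coordinate line pointwise, and that line meets $C$. Hence $K'=K$ and $E'=E$.

*The equality.* By (4), $\sigma$ is a translation of $E$, so it acts trivially on $H^1(E,\mathbb Z)\cong M^K$. Since $K$ and $\sigma$ generate $A$, we have $M^K=M^A$.

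*The right arrow.* Evaluation at $e_1$ identifies $\operatorname{Hom}_{\mathbb ZG}(\mathbb Z[G/A],M)$ with $M^A$. Any such homomorphism sends $e_1+\dots+e_5$ into $M^G$. So it suffices to show that $M^G=0$, that is, that $C/G$ has genus zero.

Suppose not. By Riemann–Hurwitz, $C/K\to C/G$ is then an unramified cover of a curve of genus one. Such a cover is Galois, because the fundamental group of a torus is abelian. Then $K$ is normal in the simple group $G$, a contradiction. ∎

## 4. Proof of the theorem

By Proposition 1, we may replace $\Lambda_s$ by the rank two lattice $H_1(E_s,\mathbb Z)$.

The group $\Gamma=\Gamma_1(3)$ is the stabilizer of one of the eight nonzero vectors of $\mathbb F_3^2$, which $\mathrm{SL}_2(\mathbb Z)$ permutes transitively. So it has index $8$. All its traces are $\equiv2\pmod 3$. Hence $-1\notin\Gamma$, its elliptic elements have order $3$, and its parabolic elements are unipotent. In particular, $j:X_1(3)\to\mathbb P^1$ has degree $4$.

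**The map to $X_1(3)$.** Identify $E_s$ with $H_1(E_s,\mathbb R)/H_1(E_s,\mathbb Z)$, and let $\omega$ be a nonzero holomorphic $1$-form on it. Call a basis $(a,b)$ of $H_1(E_s,\mathbb Z)$ a *frame* if
$$\tau:=\frac{\int_a\omega}{\int_b\omega}\in\mathbb H\qquad\text{and}\qquad P_s=\tfrac13\,b .$$
Frames exist by the transitivity just mentioned. The group $\Gamma$ permutes the frames of $E_s$ simply transitively, by $(a,b)\mapsto(\alpha a+\beta b,\gamma a+\delta b)$. So the frames form a principal $\Gamma$-bundle $\widetilde B\to B^\circ$. The map $\tau:\widetilde B\to\mathbb H$ is holomorphic and equivariant, and it induces
$$p:B^\circ\to X_1(3),\qquad j(p(s))=j(E_s).$$

Since $j$ is a finite map and $j\circ p$ is the rational function (3), the map $p$ extends holomorphically to $B$. Both $j$ and $j\circ p$ have degree $4$. Hence $p$ has degree one, and **$p:B\to X_1(3)$ is an isomorphism.**

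**The special points.** The cusps are the poles of $j$, and the width of a cusp is the order of the pole. By (3), the cusps are $p(\infty)$, of width $3$, and $p(27)$, of width $1$.

Elliptic elements of $\Gamma$ have order $3$, so all orbifold points lie over $j=0$. On $\mathbb H$ every zero of $j$ is triple. Thus at a zero of $j$ on $X_1(3)$, the order of the zero times the order of the stabilizer equals $3$. By (3), $j$ has a simple zero at $p(0)$, a triple zero at $p(24)$, and no other zero. So $p(0)$ is the only orbifold point, and it has order $3$.

It follows that $p(-5)$ is neither a cusp nor an orbifold point.

**The monodromy.** Let $U\subset\mathbb H$ be the preimage of $p(B^\circ)$. Its complement is closed and discrete, so $U$ is connected. The group $\Gamma$ acts freely on $U$, because $0\notin B^\circ$. Thus $\tau:\widetilde B\to U$ is a map of principal $\Gamma$-bundles over the isomorphism $B^\circ\to p(B^\circ)$, and is therefore an isomorphism.

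Hence $\widetilde B$ is connected, which means that the monodromy permutes the frames of a fibre transitively. The monodromy group is therefore the full stabilizer of $b \bmod 3$ in $\mathrm{SL}(H_1(E_s,\mathbb Z))$. In the basis $(b,a)$ this group is $\Gamma_1(3)$, which proves part 1.

Consequently $\widetilde B$ is the monodromy cover of $\Lambda$, and $p$ is its period map. The properties of $p$ established above are parts 2 and 3. ∎

## 5. Two complements

Neither of these is used in the proof above.

**Bring's curve.** At the six-nodal member $s=-5$, formula (3) gives $j=-5\cdot29^3/2^5$. This agrees with the known value of $j(\tau_0)$, where $\tau_0$ is the parameter in the period matrix of Bring's curve; see [RR] and the corrected statement in [BD, §2.2].

**The Jacobian.** In addition to their main theorem, Looijenga and Zi state that the Jacobian contains the tensor product of $V_o$ with their elliptic curve. This also follows from our description.

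**Proposition 2.** *For $s\in B^\circ$, the natural map $V_o\otimes E_s\to\operatorname{Jac}(C_s)$ is injective.*

*Proof.* It suffices to show that the evaluation map $\varepsilon:V_o\otimes\Lambda_s\to H_1(C_s,\mathbb Z)$ is injective modulo every prime. Identify $\Lambda_s$ with $H_1(E_s,\mathbb Z)$. The intersection forms then satisfy
$$\langle\varepsilon(e_i\otimes a),\varepsilon(e_k\otimes b)\rangle=(5\delta_{ik}-1)\,\langle a,b\rangle .$$
For $i=k$ this holds because $\deg q=4$. The case $i\neq k$ follows because $G$ is doubly transitive on the $e_i$ and $\sum e_k=0$ in $V_o$. The form $5\delta_{ik}-1$ on $V_o$ has determinant $5^3$, so only the prime $5$ remains.

Modulo $5$, the radical of this form is the three-dimensional irreducible $\mathbb F_5G$-module $R$ spanned by the $e_i-e_k$. The kernel of $\varepsilon \bmod 5$ lies in $R\otimes(\Lambda_s/5)$ and is stable under both $G$ and the monodromy. The monodromy matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$ generate the algebra $M_2(\mathbb F_5)$. So the kernel is either zero or all of $R\otimes(\Lambda_s/5)$.

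In the second case, take a basis $a,b$ of $\Lambda_s$. The classes $\varepsilon((e_1-e_2)\otimes a)$ and $\varepsilon((e_1-e_2)\otimes b)$ would both be divisible by $5$. But their intersection number is $\pm10$, which is not divisible by $25$. ∎

## References

[AK] N. Amburg and M. Kovaleva, *Belyi function decompositions for the icosahedron of genus 4*, arXiv:2405.07092.

[Ba] W. Barth, *Two projective surfaces with many nodes, admitting the symmetries of the icosahedron*, J. Algebraic Geom. 5 (1996), 173–186.

[BD] H. W. Braden and L. Disney-Hogg, *Bring's curve: old and new*, arXiv:2208.13692.

[D] R. H. Dye, *A plane sextic curve of genus 4 with $A_5$ for collineation group*, J. London Math. Soc. (2) 52 (1995), 97–110.

[LZ] E. Looijenga and Y. Zi, *Monodromy and period map of the Winger pencil*, arXiv:2109.01810.

[RR] G. Riera and R. E. Rodríguez, *The period matrix of Bring's curve*, Pacific J. Math. 154 (1992), 179–200.

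[S] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.

[W] R. M. Winger, *On the invariants of the ternary icosahedral group*, Math. Ann. 93 (1925), 210–216.

[Z1] Y. Zi, *Geometry of the Winger pencil*, arXiv:1910.07194.

[Z2] Y. Zi, *On the monodromy and period map of the Winger pencil*, arXiv:2301.00500.
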